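\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\uHH}{\operatorname{\underline{HH}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Periodic Calabi-Yau Frobenius algebras: a short proof of the Eu--Schedler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eu and Schedler proved that the stable Hochschild cohomology of a periodic Calabi-Yau Frobenius algebra, over any commutative ring, is a Frobenius algebra and a Batalin-Vilkovisky algebra. We give a short proof. Both of the dualities involved follow from one lemma on complete resolutions. The Connes differential is carried to negative degrees by interpolation: its conjugates by powers of the periodicity class depend quadratically on the exponent. The proof also shows that the extended differential vanishes in degree $-1$, which settles part of a question of Eu and Schedler.
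\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Hochschild cohomology of a Frobenius algebra $A$ has a $\Z$-graded version $\uHH^\bullet(A)$, modeled on the Tate cohomology of a finite group. Eu and Schedler \cite{ES} showed that this ring has two further structures when $A$ is \emph{periodic} and \emph{Calabi-Yau (CY) Frobenius of dimension $m$}. It is a graded Frobenius algebra, with trace in degree $2m+1$ \cite[Theorem 2.3.27]{ES}. It is also a Batalin-Vilkovisky (BV) algebra, with differential transported from the Connes differential $B$ \cite[Theorem 2.3.64]{ES}. Preprojective algebras of Dynkin quivers are the basic examples.

We reprove both theorems over an arbitrary commutative ring, including their assertions about algebras that are not periodic (Theorems \ref{frobthm} and \ref{bvthm}). There are two simplifications.

The first concerns duality. In \cite{ES}, the Frobenius structure is obtained through a self-duality of stable Hochschild homology and a relative Serre duality, and compatibility with products is checked afterwards. We fix a complete resolution $T$ of $A$ and let its endomorphism algebra act on $N\ot_{A^e}T$. Under the CY condition, this module is free of rank one up to quasi-isomorphism, both for $N=A$ and for $N=A^*$ (Lemma \ref{free}). A generator is a fundamental class in the first case and a trace in the second. No compatibility is left to check.

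The second, and main, simplification concerns $B$, which is given only in nonnegative degrees. In \cite[Proposition 2.3.52]{ES}, a whole calculus is localized: the bracket, the Lie derivative and the differential are each extended, and their identities are verified again one by one. We extend only $B$. If $z$ is an invertible class of positive even degree, then for each $x$ the expression
\[
z^jBz^{-j}x
\]
makes sense for large $j$, and is a polynomial in $j$ of degree at most two. We define $\widehat Bx$ to be its value at $j=0$. The required identities are polynomial in $j$ and hold for large $j$, so they hold for $\widehat B$ (Proposition \ref{extend}). The bracket is then read off from $\widehat B$.

Apart from standard facts on complete resolutions, recalled with proofs in Appendix \ref{app}, we use only the classical Theorem \ref{classical} on ordinary Hochschild (co)homology. That theorem is also an input in \cite{ES}.

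\subsection{Earlier work}
The statements we prove are those of \cite{ES}, as is the plan of combining periodicity with the ordinary calculus. Deriving a BV structure from a calculus with duality goes back to Ginzburg \cite[Theorem 3.4.3]{Gin} and was axiomatized by Lambre \cite{Lam}. The description of BV algebras by commutators of operators is due to Koszul \cite{Kos}; see also \cite{Men}. Interpolating conjugation by the powers of an invertible element is a known device in representation theory, where it underlies Mathieu's twisted localization \cite[\S 4]{Mat}. We have not seen it applied to the Connes differential. Lemma \ref{free} is a multiplicative form of Tate duality, for which see \cite{Buc,BJ,U1}. The ring $\uHH^\bullet$ of a periodic algebra is studied in \cite{U2}.

Over a field, BV structures on $\uHH^\bullet$ have also been constructed without periodicity: for symmetric algebras \cite{Wan,RW}, and for Frobenius algebras with diagonalizable Nakayama automorphism \cite{ISU}, following \cite{LZZ}. These constructions use explicit operations on chains, and their hypotheses do not cover the theorem considered here.

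\subsection{Definitions and notation}
Throughout, $\kk$ is a commutative ring, $\ot=\ot_\kk$, and $(-)^*=\Hom_\kk(-,\kk)$, applied term by term to complexes. The bimodule ${}_\phi N_\psi$ is $N$ with its left and right actions twisted by automorphisms $\phi$ and $\psi$. We fix a \emph{Frobenius algebra} $A$ over $\kk$. Thus $A$ is finitely generated projective over $\kk$, and $A^*\cong A_\eta$ as bimodules for an automorphism $\eta$, the Nakayama automorphism.

Put $\La=A^e=A\ot A^{\mathrm{op}}$. A bimodule is a left $\La$-module by $(a\ot b)x=axb$ and a right $\La$-module by $x(a\ot b)=bxa$. Its bimodule dual is $N^\vee=\Hom_\La(N,A\ot A)$, where $\Hom$ uses the outer actions on $A\ot A$ and the inner actions remain.

A \emph{lattice} is a bimodule that is finitely generated projective over $\kk$. The stable category of lattices has as morphisms $\uHom$ the maps modulo those factoring through a projective. We write $\simeq$ for isomorphism in this category, and $\Omega$ for its syzygy autoequivalence.

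\begin{defn}[\cite{ES}]
The algebra $A$ is \emph{CY Frobenius of dimension $m\in\Z$} if $A^\vee\simeq\Omega^{m+1}A$. It is \emph{periodic} if $\Omega^nA\simeq A$ for some $n>0$.
\end{defn}
We do not require $m$ or $n$ to be minimal.

Square brackets always denote graded commutators of operators. An element of an algebra is identified with the operator by which it acts on the left.

\begin{defn}
A \emph{BV algebra} is a $\Z$-graded commutative algebra with an operator $\Delta$ of degree $-1$ such that $\Delta^2=0$ and the formula
\begin{equation}\label{bv}
(-1)^{|a|+1}\{a,b\}=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)+(-1)^{|a|+|b|}ab\Delta(1)
\end{equation}
defines a Gerstenhaber bracket. This means that $\{\,,\}$ is skew-symmetric and satisfies the Jacobi identity for the degrees $|a|-1$, and that $\{ab,c\}=a\{b,c\}+(-1)^{|a||b|}b\{a,c\}$.
\end{defn}
As in \cite{ES}, $\Delta(1)$ need not vanish. By graded commutativity, \eqref{bv} is the expansion of
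\begin{equation}\label{bvcomm}
\{a,b\}=[a,[\Delta,b]](1).
\end{equation}

\section{General theory}
We first set up the stable groups and compare them with the ordinary ones. We then prove the Frobenius theorem, which uses only the CY condition, and extend $B$, which uses only periodicity. The BV theorem combines the two.

\subsection{Stable Hochschild (co)homology}
Continue the bar resolution $T_i=A^{\ot(i+2)}$, $i\ge0$, to a complete resolution $T$ of $A$ (Appendix \ref{app}). Let $\varepsilon:T_0\to A$ be the augmentation. The cycles $Z_i=\ker(T_i\to T_{i-1})$ represent $\Omega^{i+1}A$, and $Z_{-1}=A$. The stable groups $\uHH^\bullet(A,M)$ and $\uHH_\bullet(A,M)$ are the (co)homology of
\[
C^\bullet(M)=\Hom_\La(T,M),\qquad C_\bullet(M)=M\ot_\La T.
\]
Let $E=\Hom_\La(T,T)$ be the dg algebra of endomorphisms of $T$, where $E^p$ lowers degrees by $p$. By Lemma \ref{compare}, the map $e\mapsto\varepsilon e$ is a quasi-isomorphism $E\to C^\bullet(A)$. Each $C_\bullet(M)$ is a dg $E$-module through $1\ot e$. Hence
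\[
H=\uHH^\bullet(A,A)\ \text{ is a graded algebra, and }\ W=\uHH_\bullet(A,A)\ \text{ is a graded $H$-module}.
\]
These operations are the stable cup product and contraction.

Write $\HH^\bullet$ and $\HH_\bullet$ for the ordinary Hochschild (co)homology of $A$, which is zero in negative degrees. Projecting $T$ onto the bar resolution gives maps
\[
\HH^\bullet\to H,\qquad \rho:W\to\HH_\bullet .
\]
Both are bijective in positive degrees. In degree zero, the first is surjective and the second is injective. A Hochschild $p$-cocycle $f$ lifts to the endomorphism
\[
a_0\ot\cdots\ot a_{i+1}\longmapsto a_0f(a_1,\dots,a_p)\ot a_{p+1}\ot\cdots\ot a_{i+1}\qquad(i\ge p)
\]
of the bar resolution, and this extends downwards to a cocycle of $E^p$. Composing such lifts gives the cup product. Applying $A\ot_\La-$ to the lift gives the usual contraction $\iota_f$. So $\HH^\bullet\to H$ is an algebra map, through which we let $\HH^\bullet$ act on $W$, and
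\begin{equation}\label{rho}
\rho(ax)=\iota_a\rho(x)\qquad(a\in\HH^\bullet,\ x\in W).
\end{equation}

The following is the classical result that we quote. Commutativity is due to Gerstenhaber \cite{Ger}. The last identity combines the calculus relations $\mathcal L_b=[B,\iota_b]$ and $[\iota_a,\mathcal L_b]=\iota_{\{a,b\}}$ of \cite{DGT,TT}; see \cite{KK,Kow} for proofs over a commutative ring.

\begin{thm}\label{classical}
For any algebra that is projective over $\kk$, the ring $\HH^\bullet$ is graded commutative, and the Connes differential $B:\HH_i\to\HH_{i+1}$ satisfies
\[
B^2=0,\qquad [\iota_a,[B,\iota_b]]=\iota_{\{a,b\}}\qquad(a,b\in\HH^\bullet).
\]
Here $\{\,,\}$ is the Gerstenhaber bracket, with its sign normalized as in \cite{ES}.
\end{thm}

Define $B$ on $W_{\ge0}$ by $\rho B=B\rho$, which is possible because $\rho$ is bijective in positive degrees. Put $B=0$ on $W_{-1}$. Then $\rho B=B\rho$ and $B^2=0$ on $W_{\ge-1}$. Moreover, for $a,b\in\HH^\bullet$,
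\begin{equation}\label{cartan}
[a,[B,b]]\,x=\{a,b\}\,x\qquad\text{whenever } x\in W_i,\ i\ge|a|+|b|-1 .
\end{equation}
Indeed, on the left $B$ is applied only in degrees $\ge-1$. The two sides have the same image under $\rho$, by \eqref{rho} and Theorem \ref{classical}. They lie in $W_{\ge0}$, where $\rho$ is injective.

\subsection{Duality for Calabi-Yau Frobenius algebras}
We begin by expressing bimodule duals through linear duals. For a lattice $N$, evaluation at $1\ot1$ gives a bimodule isomorphism $\Hom_\La(N,A^*\ot A^*)\cong N^*$. Write the first factor $A^*$ as $A_\eta$ and the second as ${}_{\eta^{-1}}A$. The outer actions are then untwisted, so the left side is ${}_{\eta^{-1}}(N^\vee)_\eta$. Thus, naturally in $N$,
\begin{equation}\label{twist}
N^\vee\cong{}_\eta(N^*)_{\eta^{-1}} .
\end{equation}
In particular, $\vee$ is an exact functor on lattices. Since $({}_\phi N_\psi)^*={}_\psi(N^*)_\phi$ and $A_{\phi^{-1}}\cong{}_\phi A$, we also get
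\begin{equation}\label{duals}
N^{\vee\vee}\cong N,\qquad A^\vee\cong{}_\eta A,\qquad (A^*)^\vee\cong{}_{\eta^2}A .
\end{equation}

\begin{lemma}\label{free}
Let $N$ be a lattice with $N^\vee\simeq\Omega^{d+1}A$. There is a cycle $u\in C_d(N)$ such that $e\mapsto eu$ is a quasi-isomorphism $E^\bullet\to C_{d-\bullet}(N)$.
\end{lemma}
\begin{proof}
The terms of $T$ are finitely generated projective, so
\[
N\ot_\La T\cong N^{\vee\vee}\ot_\La T\cong\Hom_\La(N^\vee,T)
\]
as dg $E$-modules. Choose a stable isomorphism $g:N^\vee\to Z_d$, and let $u$ be its composite with the inclusion $Z_d\subset T_d$. Then $e\mapsto eu$ is the composite
\[
\Hom_\La(T,T)\longrightarrow\Hom_\La(Z_d,T)\xrightarrow{\ -\circ g\ }\Hom_\La(N^\vee,T),
\]
and both arrows are quasi-isomorphisms by Lemma \ref{compare}.
\end{proof}

\begin{thm}\label{frobthm}
Let $A$ be CY Frobenius of dimension $m$.
\begin{enumerate}
\item[(i)] There is a class $\omega\in W_m$ such that
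\[
\D:H^\bullet\to W_{m-\bullet},\qquad \D(a)=a\omega,
\]
is an isomorphism. It takes cup product to contraction, and is induced by a quasi-isomorphism of dg $E$-modules.
\item[(ii)] There is a functional $\tr:E^{2m+1}\to\kk$, vanishing on coboundaries, such that the invariant form $(e,f)=\tr(ef)$ induces a quasi-isomorphism $E^\bullet\to C^{2m+1-\bullet}(A)^*$. Thus $C^\bullet(A)$ is a Frobenius algebra in the derived category, in the sense of \cite{ES}. If $\kk$ is a field, the invariant pairing $H^i\ot H^{2m+1-i}\to\kk$ is perfect for every $i$.
\item[(iii)] For every bimodule $M$, the complex $C^\bullet(M)$ is homotopy equivalent to $C_{m-\bullet}(M)$. If $M$ is a lattice, it is also homotopy equivalent to $C^{m-\bullet}(M^*)^*$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Apply Lemma \ref{free} to $N=A$, and let $\omega$ be the class of $u$.

(ii) Twisting by $\eta$ is an exact autoequivalence of lattices, so it commutes with $\Omega$. By \eqref{duals}, the CY condition says ${}_\eta A\simeq\Omega^{m+1}A$. Using it twice gives
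\[
(A^*)^\vee\cong{}_{\eta^2}A\simeq\Omega^{m+1}({}_\eta A)\simeq\Omega^{2m+2}A .
\]
So Lemma \ref{free} applies to $N=A^*$ and yields a cycle $u\in C_{2m+1}(A^*)$. For any lattice $M$, sending $\xi\ot t$ to the functional $c\mapsto\xi(c(t))$ identifies
\begin{equation}\label{adj}
C_\bullet(M^*)\cong C^\bullet(M)^*,
\end{equation}
as one sees by replacing $T_i$ with $\La$. Hence $u$ is a functional on $C^{2m+1}(A)$ that kills coboundaries. Put $\tr(e)=u(\varepsilon e)$. Then
\[
\tr(ef)=(fu)(\varepsilon e).
\]
So the form depends on $e$ only through $\varepsilon e\in C^\bullet(A)$, and its adjoint is the quasi-isomorphism $f\mapsto fu$. Invariance, $(ef,g)=(e,fg)$, is the associativity of $E$. Over a field, duality commutes with cohomology and each $H^i$ is finite-dimensional, which gives the last assertion.

(iii) By \eqref{twist}, the complex $T^\vee$ with terms $(T_{-i})^\vee$ is a complete resolution. Its cycles in degree zero are $A^\vee\simeq Z_m$. By Lemma \ref{compare}, it is homotopy equivalent to $T_{m+\bullet}$. Now tensor with $M$, and use $M\ot_\La T_i^\vee\cong\Hom_\La(T_i,M)$. The second assertion follows from \eqref{adj} applied to $M^*$.
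\end{proof}

\subsection{The Connes differential of a periodic Frobenius algebra}
Let $A$ be periodic. By Lemma \ref{compare}, $H$ contains an invertible element $z$ of degree $n>0$. After squaring $z$, we may assume that $n$ is even. Every homogeneous element of $H$ has the form $z^{-j}a$ with $a\in\HH^\bullet$, and $z$ itself lies in $H^n=\HH^n$. Therefore $H$ is graded commutative, and $z$ is central.

Call a sequence $(v_j)$ in an abelian group \emph{polynomial} if one of its iterated differences is zero. This is a linear recurrence that can be run backwards. So a polynomial sequence given for $j\ge j_0$ extends uniquely to a polynomial sequence on $\Z$, satisfying the same recurrence. In particular, \emph{a polynomial sequence that vanishes for large $j$ vanishes for all $j$}.

\begin{prop}\label{extend}
Let $A$ be periodic. The operator $B$ on $W_{\ge-1}$ has a unique $\kk$-linear extension $\widehat B:W_\bullet\to W_{\bullet+1}$ such that
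\begin{equation}\label{order}
[a,[b,[c,\widehat B]]]=0\qquad(a,b,c\in H).
\end{equation}
It satisfies $\widehat B^2=0$, and $[a,[\widehat B,b]]=\{a,b\}$ on all of $W$ for $a,b\in\HH^\bullet$.
\end{prop}
\begin{proof}
For $x\in W_i$ and $i+jn\ge-1$, put $B_jx=z^jBz^{-j}x$. The third difference of this sequence is
\[
B_{j+3}x-3B_{j+2}x+3B_{j+1}x-B_jx=z^j\,[z,[z,[z,B]]]\,y,\qquad y=z^{-j-3}x .
\]
Both $y$ and $zy$ have degree at least $2n-1$. By \eqref{cartan}, $[z,[z,B]]$ acts on both as the element $-\{z,z\}$ of $H$, which commutes with $z$. So the third difference is zero.

Extend each sequence $B_jx$ polynomially to all $j\in\Z$. By uniqueness, the result is linear in $x$. We obtain operators on $W$ of the form
\begin{equation}\label{quad}
B_j=\widehat B+jP+\tbinom j2Q,\qquad \widehat B:=B_0,
\end{equation}
with $P$ and $Q$ independent of $j$. If $i\ge-1$, the original formula applies at $j=0$, so $\widehat B$ extends $B$.

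Fix a homogeneous $x\in W$ and $a,b\in\HH^\bullet$. By \eqref{quad}, the sequences
\[
B_j^2\,x\qquad\text{and}\qquad \bigl([a,[B_j,b]]-\{a,b\}\bigr)x
\]
are polynomial. Since $z$ is central, for large $j$ they equal
\[
z^jB^2z^{-j}x\qquad\text{and}\qquad z^j\bigl([a,[B,b]]-\{a,b\}\bigr)z^{-j}x,
\]
which are zero by $B^2=0$ and \eqref{cartan}. Hence they are zero at $j=0$. This proves the last sentence of the proposition.

It follows that \eqref{order} holds for $a,b,c\in\HH^\bullet$. Its left side is graded symmetric in $a,b,c$, because $H$ is graded commutative. An operator that graded-commutes with $\HH^\bullet$ also commutes with $z^{-1}$, and so graded-commutes with all of $H$. Applying this to the three arguments in turn proves \eqref{order} in general.

Finally, let $B'$ be another extension satisfying \eqref{order}. Then $z^jB'z^{-j}x$ has zero third difference on $\Z$ and equals $B_jx$ for large $j$. So $B'x=\widehat Bx$.
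\end{proof}

\begin{rem}
The differential of any calculus on $(H,W)$ satisfies \eqref{order}. The uniqueness argument uses agreement with $B$ only in large degrees. Hence $\widehat B$ is the extended Connes differential of \cite[Theorem 2.3.47]{ES}. By construction, $\widehat B=0$ on $W_{-1}$. This is one of the two formulas asked for in \cite[Question 2.3.72]{ES}. We do not address the other, the self-adjointness of $\widehat B$.
\end{rem}

\begin{rem}
Contraction with $z$ is locally nilpotent on $\HH_\bullet$, so the tensor product $H\ot_{\HH^\bullet}\HH_\bullet$ is zero. Thus $W$ is not literally a localization in the sense of \cite[Proposition 2.3.52]{ES}; it is an inverse limit along $z$. The proof above works on $W$ directly and does not meet this point.
\end{rem}

\subsection{The BV structure}
\begin{thm}\label{bvthm}
Let $A$ be CY Frobenius of dimension $m$, and let $\D$ be any isomorphism as in Theorem \ref{frobthm}(i).
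\begin{enumerate}
\item[(i)] If $A$ is periodic, then $\Delta=\D^{-1}\widehat B\,\D$ makes $\uHH^\bullet(A,A)$ a BV algebra. Its bracket extends the Gerstenhaber bracket of $\HH^\bullet$.
\item[(ii)] Without periodicity, $\Delta=\D^{-1}B\,\D$ is defined in degrees $\le m+1$. The identity \eqref{bv} holds in $H$, with the Gerstenhaber bracket, for all $a,b\in\HH^\bullet$ with $|a|+|b|\le m+1$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Since $\D$ is $H$-linear, Proposition \ref{extend} holds for $\Delta$ acting on $H$. In particular, $\Delta^2=0$. Put $L_b=[\Delta,b]$. By \eqref{order}, the operator $[a,L_b]$ graded-commutes with $H$. It is therefore multiplication by its value at $1$:
\begin{equation}\label{derived}
[a,L_b]=\{a,b\}\qquad(a,b\in H),
\end{equation}
where the bracket is defined by \eqref{bvcomm}, or equivalently by \eqref{bv}. On $\HH^\bullet$ it is the Gerstenhaber bracket, by Proposition \ref{extend}.

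The axioms now follow from the usual rules for commutators. Expanding $[ab,L_c]$ gives the Leibniz rule. Applying $[\Delta,-]$ to $[a,b]=0$ gives $[L_a,b]+(-1)^{|a|}[a,L_b]=0$, that is,
\[
\{a,b\}=-(-1)^{(|a|-1)(|b|-1)}\{b,a\}.
\]
Since $[\Delta,L_b]=[\Delta^2,b]=0$, applying $[\Delta,-]$ to \eqref{derived} gives $L_{\{a,b\}}=[L_a,L_b]$. Hence
\[
\{c,\{a,b\}\}=[c,[L_a,L_b]]=\{\{c,a\},b\}-(-1)^{(|a|-1)(|b|-1)}\{\{c,b\},a\},
\]
which is the Jacobi identity.

(ii) Take $x=\omega$ in \eqref{cartan} and apply $\D^{-1}$. The result is \eqref{bvcomm}. To expand it as \eqref{bv}, we must commute $a$ and $\Delta(a)$ past $b$. Theorem \ref{classical} allows this, except for $\Delta(a)$ when $|a|=0$. In that case use Lemma \ref{comm}.
\end{proof}

Theorems \ref{frobthm} and \ref{bvthm}(i) together are the theorem of Eu and Schedler: the stable Hochschild cohomology of a periodic CY Frobenius algebra is both Frobenius and BV.

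\appendix
\section{Complete resolutions over a commutative base ring}\label{app}
This appendix contains only standard material; compare \cite[Chapter I]{Hap} and \cite{Buc}.

\subsection{Comparison}
Short exact sequences of lattices split over $\kk$, so $*$ is an exact duality on lattices. It preserves projectives, because $\La^*\cong\La$ as a one-sided module. Consequently, projective lattices are also injective with respect to short exact sequences of lattices, and every lattice embeds in a projective one with a lattice as cokernel. The same statements hold for one-sided $A$-modules that are finitely generated projective over $\kk$.

A \emph{complete resolution} is a complex $X$ of projective lattices obtained by splicing short exact sequences of lattices $0\to Z_iX\to X_i\to Z_{i-1}X\to0$, for $i\in\Z$. By the preceding paragraph, the bar resolution of $A$ can be continued to one.

\begin{lemma}\label{compare}
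Let $X,Y$ be complete resolutions, $M$ a lattice, and $r\in\Z$.
\begin{enumerate}
\item[(i)] $H_r\Hom_\La(M,Y)=\uHom(M,Z_rY)$ and $H^{r+1}\Hom_\La(X,M)=\uHom(Z_rX,M)$.
\item[(ii)] Restriction to cycles identifies homotopy classes of chain maps $X\to Y$ with $\uHom(Z_rX,Z_rY)$.
\item[(iii)] Up to shift, the natural maps from $\Hom_\La(X,Y)$ to $\Hom_\La(Z_rX,Y)$ and to $\Hom_\La(X,Z_rY)$ are quasi-isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
A map $M\to Z_rY$ factors through a projective exactly when it lifts to $Y_{r+1}$. A map $Z_rX\to M$ does so exactly when it extends to $X_r$. This gives (i). A map $Z_rX\to Z_rY$ extends to a chain map, upwards by projectivity and downwards by injectivity. The same two inductions construct a null-homotopy when the map factors through a projective. Conversely, a null-homotopic chain map restricts to a map factoring through $Y_{r+1}$. This gives (ii). Part (iii) follows by applying (i) and (ii) to all shifts of $X$ and $Y$.
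\end{proof}

\subsection{Commutativity without periodicity}
The next lemma is the Eckmann--Hilton argument (cf.~\cite{SA}). We need it only for the case $|a|=0$ of Theorem \ref{bvthm}(ii).

\begin{lemma}\label{comm}
For any Frobenius algebra $A$, the ring $H$ is graded commutative.
\end{lemma}
\begin{proof}
Starting from $Z_{-1}=A$ and inducting in both directions, the sequences $0\to Z_i\to T_i\to Z_{i-1}\to0$ split on either side, and the $Z_i$ are projective on either side. So $T\ot_AZ_i$ is a complete resolution with $Z_i$ as its cycles in degree $-1$, and $T\ot_AT_i$ is contractible. The connecting maps of the termwise split sequences
\[
0\to T\ot_AZ_i\to T\ot_AT_i\to T\ot_AZ_{i-1}\to0
\]
are therefore homotopy equivalences of degree one. For any cocycle $e\in E$, they graded-commute with $e\ot1$ up to homotopy, since $e\ot 1$ acts on these sequences. Composing them, or their inverses, gives a homotopy equivalence $\delta:T\to T\ot_AZ_{q-1}$ of degree $q$ with the same property. By Lemma \ref{compare}(ii), every class in $H^q$ has the form $(1\ot g)\delta$ for a map $g:Z_{q-1}\to A$. Both factors graded-commute with $e\ot1$ up to homotopy.
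\end{proof}

\end{document}
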